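\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}

\title[Determinants and Companion Matrices]
{Gau\ss-Manin Determinants and Companion Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

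\begin{abstract}
A short proof is given of the theorem of Bloch and Esnault on the
determinant of the Fourier transform of an irregular connection. The
Gau\ss-Manin connection is written as a block companion matrix, and the
two terms of their formula are read off from its diagonal. No cases are
distinguished. Their theorem on the rank $2$ Kloosterman sheaf follows
from the same calculation.
\end{abstract}
\maketitle

\begin{quote}
Our life is frittered away by detail.

\medskip
\noindent Walden\\
Henry David Thoreau
\end{quote}

\section{Introduction}

Integrals depending on parameters satisfy linear differential equations,
and their Wronskian satisfies an equation of order one. In algebraic
terms, the de Rham cohomology of an integrable connection $(E,\nabla)$ on
an open curve $U$ over a function field $K$ carries the Gau\ss-Manin
connection, and its determinant defines a class
\[
\det H^*_{DR}(U/K,E)\in\Omega^1_K/d\log K^\times .
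\]
Bloch and Esnault, who had found this class for $E$ of rank one
\cite{rank1}, proposed in \cite{BE} a formula for all admissible
connections. It consists of a global term, the restriction of $\det E$ to
the divisor of a differential form $s$, and a correction made of residues
at the poles. Their main theorem \cite[Theorem 3.2]{BE} proves the formula
for Fourier transforms. A second theorem \cite[Theorem 4.3]{BE} proves it,
up to $2$-torsion, for the Kloosterman sheaf of rank $2$.

Their proof for Fourier transforms uses a basis of partial fractions. It
evaluates both sides in three cases, according to the order of the pole at
infinity, and the chosen form $s$ produces extra terms which cancel at the
end. Much more general results came later, with longer proofs. The formula
was established on $\PP^1$ in \cite[Theorem 1.3]{formula}, by a delicate
comparison between the traces of a de Rham operator and a Higgs operator.
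Arbitrary curves are covered by the theory of $\varepsilon$-factors of
Beilinson, Bloch and Esnault \cite{BBE}, which is built on determinant
lines of Fredholm operators. For Fourier transforms, the original argument
is the simplest earlier one that we know.

Here we replace it by a single calculation. Put the relative connection
matrix over a common denominator, as $P\,dz/p$ with
$P=P_nz^n+\dots+P_0$, and make two choices:
\[
\text{the basis }\ \frac{dz}{p},\ \frac{z\,dz}{p},\ \dots,\
\frac{z^{n-1}dz}{p}\ \text{ in each component},
\qquad s=\frac{z^n\,dz}{p}.
\]
With the first, multiplication by $z$ becomes the companion matrix of $P$.
With the second, the divisor of $s$ is concentrated at one point. Both
sides of the formula are then seen to involve $P$ only through
$P_{n-1}P_n^{-1}$, and they agree term by term. We need nothing beyond
division of polynomials and the residue theorem on $\PP^1$. The result
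holds without tensoring with $\QQ$, and without the assumption made in
\cite{BE} that forms with bounded poles compute the cohomology of $U$. It
also contains the Kloosterman case. We do not discuss the periods studied
in the last section of \cite{BE}.

The closest earlier idea is in \cite{formula}. There a trace on the
cokernel of a matrix polynomial is expressed as a residue at infinity,
generalizing a formula of Euler, and our comparison of the two sides is in
substance the degree one case of that identity. What makes the present
situation easy is that the only quotients occurring in our division are
constant in $z$. On these the differential operator $p\,\partial_z+P$
equals $P$, so the comparison of de Rham and Higgs traces is not needed.
Block companion matrices are classical \cite{GLR}, and so is the
filtration by order of pole used below (see \cite{De} and
\cite[Proposition 2.3]{BE}).

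\section{The Conjecture}

We recall the formula of \cite{BE} for a trivial bundle on the projective
line. Let $k$ be a field of characteristic $0$, let $K$ be a function
field over $k$, and write $\Omega^i_K=\Omega^i_{K/k}$. Put $X=\PP^1_K$,
with coordinate $z$, and $\omega=\Omega^1_{X/K}$. On $K(z)$ we have
$d=dz\,\partial_z+d_K$, where $d_K$ differentiates the coefficients.

Let $\nabla=d+A$ be an integrable absolute connection with poles on
$E=\sO_X^r$. Let $\sD=\sum m_xx$ be the polar divisor of the relative
connection and $D$ its support, assumed nonempty. Put $U=X-D$.

\begin{defn}
The connection is \emph{admissible} if $A$ is regular on $U$ and, for each
$x\in D$ with local parameter $u$,
\[
A=g_x\frac{du}{u^{m_x}}+\frac{\eta_x}{u^{m_x-1}},\qquad
g_x\in GL_r(\sO_{X,x}),\quad
\eta_x\in M_r(\sO_{X,x}\otimes_K\Omega^1_K).
\]
\end{defn}

For a finite dimensional $K$-vector space $H$ with connection, let
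$[H]\in\Omega^1_K/d\log K^\times$ be the trace of the connection matrix in
any basis. This class is additive in exact sequences. The left side of the
formula is
\[
\det H^*_{DR}(U/K,E)=[H^0_{DR}(U/K,E)]-[H^1_{DR}(U/K,E)].
\]

For the right side, choose a rational section $s$ of $\omega(\sD)$ which
generates it at the points of $D$. Its divisor $(s)=\sum n_xx$ is
supported in $U$. Write the relative connection matrix as $gs$, so that
$g$ is regular and invertible along $D$, and set
\begin{equation}\label{rhs}
\{c_1(\omega(\sD)),\nabla\}
=\Tr A|_{(s)}-\sum_{x\in D}\res_x\Tr(dg\,g^{-1}\wedge A).
\end{equation}
Here $\xi|_{(s)}=\sum n_x\Tr_{K(x)/K}(\xi|_x)$ for an absolute $1$-form
$\xi$ regular on $U$. The residue of a $2$-form is zero on
$K(z)\otimes\Omega^2_K$, and
\[
\res_x(f\,dz\wedge\xi)=\res_x(f\,dz)\,\xi
\qquad(f\in K(z),\ \xi\in\Omega^1_K),
\]
where the residue of $f\,dz$ includes the trace from $K(x)$ to $K$. By the
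residue theorem, the residues of a rational $2$-form at all points of $X$
add up to zero.

\begin{conj}[{\cite[Conjecture 2.7]{BE}}]\label{conj}
For an admissible connection, the equality
\begin{equation}\label{formula}
\det H^*_{DR}(U/K,E)=-\{c_1(\omega(\sD)),\nabla\}
\end{equation}
holds in $(\Omega^1_K/d\log K^\times)\otimes\QQ$.
\end{conj}

We shall use a different $s$ from the one in \cite{BE}, so we include a
proof of the following known fact (cf.\ \cite[\S2]{formula}).

\begin{lem}\label{indep}
The expression \eqref{rhs} does not depend on $s$.
\end{lem}

\begin{proof}
Replace $s$ by $hs$, where $h\in K(z)$ is a unit along $D$, and put
$\theta=d\log h\wedge\Tr A$. For $x\in U$ we have
$\res_x\theta=\ord_x(h)\Tr_{K(x)/K}(\Tr A|_x)$, so the first term of
\eqref{rhs} changes by $\sum_{x\in U}\res_x\theta$. Since $g$ becomes
$g/h$, the second term, taken with its sign, changes by
$\sum_{x\in D}\res_x\theta$. The total is zero.
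\end{proof}

In \cite{BE} one may also define $g$ near $x\in D$ by means of a local
generator congruent to $s$ modulo $\sD$. This gives the same residue,
because $d\log h\wedge\Tr A$ is regular at $x$ when
$h\equiv1\bmod u^{m_x}$.

\section{The Fourier Transform}

Let $d+\psi\,dz$, with $\psi\in M_r(k(z))$, be a connection with poles on
the trivial bundle over $\PP^1_k$, and let $K=k(t)$. The generic fibre of
its Fourier transform is the de Rham cohomology of
\begin{equation}\label{fourier}
\nabla=d+\psi\,dz+d\Big(\frac zt\Big)
=d+\Big(\psi+\frac1t\Big)dz-\frac{z\,dt}{t^2}.
\end{equation}

\begin{thm}[Bloch--Esnault]\label{main}
If the connection \eqref{fourier} is admissible, then it satisfies
Conjecture \ref{conj}. In fact \eqref{formula} holds in
$\Omega^1_K/d\log K^\times$.
\end{thm}

Let $p\in k[z]$ be the monic least common denominator of the entries of
$\psi$, and let $n$ be the degree of the matrix polynomial
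$P=p\,(\psi+1/t)$. With $B_0=0$ and $B_1=-(dt/t^2)I$, the connection matrix
has the form
\begin{equation}\label{shape}
A=P\,\frac{dz}{p}+B_0+zB_1,\qquad P=P_nz^n+\dots+P_0,
\end{equation}
where $P_i\in M_r(K)$ and $B_0,B_1\in M_r(\Omega^1_K)$. The coefficient of
$z^{\deg p}$ in $P$ is $t^{-1}I$ plus a matrix over $k$, so
$n\ge\deg p$. The divisor $\sD$ consists of the zeros of $p$ with their
multiplicities, together with $(n+2-\deg p)\infty$. Admissibility thus
gives
\begin{equation}\label{hyp}
n\ge\deg p,\qquad P_n\text{ is invertible},\qquad
P\text{ is invertible modulo }p.
\end{equation}
Conversely, a connection satisfying \eqref{shape} and \eqref{hyp} is
admissible, with this divisor $\sD$. Nothing else will be used, and the
theorem is a special case of the next statement. If $n=0$ we put
$P_{-1}=0$.

\begin{prop}\label{key}
Let $K$ be any function field over $k$, and let $d+A$ be an integrable
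connection satisfying \eqref{shape} and \eqref{hyp}, with $p\in k[z]$
monic. Then both sides of \eqref{formula} equal $-\tau$ in
$\Omega^1_K/d\log K^\times$, where
\[
\tau=n\Tr B_0-\Tr(P_{n-1}P_n^{-1}B_1).
\]
\end{prop}

\begin{proof}
Write $B=B_0+zB_1$ and $M=K[z]^r$, so that $\Gamma(U,E)=M[1/p]$. We have
\[
\nabla v=(Nv)\frac{dz}{p}+Tv,\qquad N=p\,\partial_z+P,\qquad T=d_K+B.
\]
Integrability and $d_Kp=0$ give $NT=TN$. The groups $H^0_{DR}$ and
$H^1_{DR}$ are the kernel and cokernel of $N$ on $M[1/p]$. Since $dz/p$ is
closed as an absolute form, their Gau\ss-Manin connection is the one
induced by $T$.

\smallskip
(a) \emph{The trace.}
As $n\ge\deg p$, the operator $N$ raises the degree of a nonzero element
of $M$ by exactly $n$, multiplying its leading coefficient by $P_n$. Hence
$N$ is injective on $M$, and $M/NM$ has the basis $z^ie$, where
$0\le i<n$ and $e$ runs through the standard basis of $K^r$. Now
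\[
T(z^ie)=z^iB_0e+z^{i+1}B_1e,
\]
which has to be reduced modulo $NM$ only when $i=n-1$. For $c\in K^r$ we
have $N(P_n^{-1}c)=PP_n^{-1}c$, that is,
\[
z^nc\equiv-\sum_{i<n}z^iP_iP_n^{-1}c \pmod{NM}.
\]
The $n$ diagonal blocks of the matrix of $T$ are therefore
\[
B_0,\quad\dots,\quad B_0,\quad B_0-P_{n-1}P_n^{-1}B_1,
\]
and $[M/NM]=\tau$.

\smallskip
(b) \emph{Inverting $p$ does not change the determinant.}
Each $M_j=p^{-j}M$ is stable under $N$ and $T$, and $N$ acts on
$M_j/M_{j-1}\cong M/pM$ as $P-jp'$. The determinant of this $K$-linear map
is a polynomial in $j$, nonzero at $j=0$ by \eqref{hyp}. Choose $j_0\ge0$
so that it has no integer root $j>j_0$. Then $N$ is bijective on
$M[1/p]/M_{j_0}$, so $M_{j_0}$ computes the de Rham cohomology. With
$Q=M_{j_0}/M$, the snake lemma gives a horizontal exact sequence
\[
0\to H^0_{DR}\to\ker(N|_Q)\to M/NM\to H^1_{DR}\to\coker(N|_Q)\to0 .
\]
Since $Q$ has finite dimension,
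$[\ker(N|_Q)]-[\coker(N|_Q)]=[Q]-[Q]=0$. Thus
$\det H^*_{DR}(U/K,E)=-[M/NM]=-\tau$.

\smallskip
(c) \emph{The residue.}
Substituting $z+\lambda$ for $z$, with $\lambda\in k$, adds $\lambda B_1$
to $B_0$ and $n\lambda P_n$ to $P_{n-1}$, and so preserves $\tau$. We may
therefore assume $p(0)\ne0$. By Lemma \ref{indep} we may take
$s=z^ndz/p$. Then $(s)=n\cdot(0)$, and
\[
\Tr A|_{(s)}=n\Tr B_0 .
\]
Moreover $g=P/z^n$, so
\[
\Tr(dg\,g^{-1}\wedge A)
=d_K(\Tr P)\wedge\frac{dz}{p}+\Tr(dg\,g^{-1}\wedge B).
\]
The first summand is regular on $U$, so its residues along $D$ add up to
zero. The second is regular at the zeros of $p$. At infinity, with
$u=1/z$, we have $g=P_n+P_{n-1}u+\cdots$ and $B=B_1/u+B_0$, so its residue
is $\Tr(P_{n-1}P_n^{-1}B_1)$. Hence
$\{c_1(\omega(\sD)),\nabla\}=\tau$.
\end{proof}

\begin{remark}
In \cite[(2.6)]{BE} the cohomology is defined by the complex
$E\to E\otimes\omega(\sD)$, and is assumed to agree with that of $U$. The
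hypercohomology of this complex is computed by the map $N$ from $K^r$ to
the polynomials of degree $\le n$ in $M$, so it is $M/NM$ in degree $1$.
For the theorem in that form, steps (a) and (c) suffice. Step (b) removes
the assumption, which can fail when the residue at a simple pole has a
positive integer eigenvalue.
\end{remark}

\begin{remark}
For \eqref{fourier} the answer is
\[
\det H^*_{DR}(U/K,E)=-\Tr(P_{n-1}P_n^{-1})\frac{dt}{t^2}
=\Big(\sum_{\det P(\zeta)=0}\zeta\Big)\frac{dt}{t^2},
\]
with roots counted by multiplicity. If $p=\prod(z-\alpha)^{m_\alpha}$ and
$\psi+1/t=C_0z^l+C_1z^{l-1}+\cdots$ at infinity, where $l=n-\deg p$, then
the sum is $r\sum m_\alpha\alpha-\Tr(C_1C_0^{-1})$. This contains the
three cases of \cite[(3.12), (3.27)]{BE}. (For a pole of order $3$ at
infinity, $C_1$ includes the term $1/t$. In that case $g_2^\infty$ should
be read as $g_2^\infty+t^{-1}$ in both (3.27) and (3.35) of the arXiv
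version of \cite{BE}.)
\end{remark}

\section{Kloosterman Sheaves}

Let $k=\CC$, $a,b\in K^\times$ and $\alpha,\beta\in\CC$. Let $\sL$ be the
trivial line bundle on $\GG_m^2$ over $K$ with the connection
\[
\nabla(1)=\alpha\frac{dx_1}{x_1}+\beta\frac{dx_2}{x_2}+d(ax_1+bx_2).
\]
The Kloosterman sheaf $\sE$ on $\GG_m$ is the first de Rham cohomology of
$\sL$ relative to the map $v=x_1x_2$. As in \cite{BE}, we adjoin
$\sqrt{ab}$ to $K$ and pull back along the double covering
$\delta:\GG_m\to\GG_m$ which extracts a square root of $v$. The assertion
that $\sE$ satisfies the conjecture up to $2$-torsion
\cite[Theorem 4.3, Remark 4.4]{BE} is then the following. The hypothesis
$\alpha,\beta,\alpha-\beta\notin\ZZ$ made there will not be needed.

\begin{thm}[Bloch--Esnault]
The connection $\delta^*\sE$ has an admissible extension to $\PP^1_K$
satisfying \eqref{formula}, and
\[
\det H^*_{DR}(\GG_m/K,\delta^*\sE)=2\det H^*_{DR}(\GG_m/K,\sE)=2\rho,
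\qquad \rho=\alpha\frac{da}{a}+\beta\frac{db}{b}.
\]
\end{thm}

\begin{proof}
Multiplying the basis of $\sL$ by a monomial shifts $\alpha$ and $\beta$
by integers, so we may suppose that their real parts are negative. On the
covering use the coordinate $z$ with $z^2=abv$. The pullback of $\GG_m^2$
has coordinates $y,z$, where $ax_1=zy$ and $bx_2=z/y$, and
\[
\nabla(1)=(\alpha-\beta)\frac{dy}{y}+(\alpha+\beta)\frac{dz}{z}
+d\big(z(y+y^{-1})\big)-\rho .
\]
Thus $\delta^*\sE$ is generated by the classes $e_i$ of $y^i\,dy/y$,
$i\in\ZZ$, with relations and connection
\begin{gather*}
(\alpha-\beta+i)e_i+z(e_{i+1}-e_{i-1})=0,\\
\nabla e_i=\Big((\alpha+\beta)\frac{dz}{z}-\rho\Big)e_i
+(e_{i+1}+e_{i-1})\,dz .
\end{gather*}
Since $z$ is a unit, $e_0,e_1$ is a basis. Eliminating $e_{-1}$ and $e_2$
gives
\[
A=\begin{pmatrix}2\alpha&2z\\2z&2\beta-1\end{pmatrix}\frac{dz}{z}-\rho I.
\]
Proposition \ref{key} applies with $p=z$, $n=1$, $B_0=-\rho I$ and
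$B_1=0$. Both sides of \eqref{formula} therefore equal $2\rho$.

Neither $2\alpha$ nor $2\beta-1$ is a positive integer, so we can take
$j_0=0$ in step (b). Hence $H^0_{DR}=0$, and $H^1_{DR}$ has the basis
$e_0\,dz/z$, $e_1\,dz/z$ with connection matrix $-\rho I$. The covering
involution $(y,z)\mapsto(-y,-z)$ fixes the first vector and changes the
sign of the second. The cohomology of $\sE$ is the invariant part, so its
determinant is $\rho$.
\end{proof}

\begin{remark}
The extension chosen in \cite{BE} is covered as well. Keep the original
$\alpha,\beta\notin\ZZ$. The basis used there is $(z/a)e_1$,
$(2z/a)(ze_0+(\beta-z)e_1)$. In it the connection has the form
\eqref{shape} with $p=z$, $B_0=-(\rho+da/a)I$, $B_1=0$ and
\[
P=\begin{pmatrix}
2z&2(2\alpha+2\beta+1)z-4\beta(\alpha+1)\\
1&2(\alpha+\beta+1)-2z
\end{pmatrix}.
\]
Here $\det P_1=-4$ and $\det P_0=4\beta(\alpha+1)\ne0$, so
Proposition \ref{key} again shows that both sides of \eqref{formula} are
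$2\rho$ modulo $d\log K^\times$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BBE} A. Beilinson, S. Bloch, H. Esnault:
$\varepsilon$-factors for Gau\ss-Manin determinants,
Mosc. Math. J. {\bf 2} (2002), 477--532.

\bibitem{rank1} S. Bloch, H. Esnault:
Gau\ss-Manin determinants for rank $1$ irregular connections on curves,
Math. Ann. {\bf 321} (2001), 15--87; arXiv:math/9904088.

\bibitem{BE} S. Bloch, H. Esnault:
Gau\ss-Manin determinant connections and periods for irregular
connections, arXiv:math/9912095 (1999).

\bibitem{formula} S. Bloch, H. Esnault:
A formula for Gau\ss-Manin determinants, arXiv:math/0004079 (2000).

\bibitem{De} P. Deligne:
\emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers},
Lecture Notes in Mathematics {\bf 163}, Springer, 1970.

\bibitem{GLR} I. Gohberg, P. Lancaster, L. Rodman:
\emph{Matrix Polynomials}, Academic Press, 1982.

\end{thebibliography}

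\end{document}
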